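\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\Sol}{\mathscr S}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{On posterior contraction in data assimilation through singularities: the $3D$-Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Bayesian data assimilation for the periodic three-dimensional Navier-Stokes equations, without assuming that the flow is smooth or determined by its initial state. We show that every Leray-Hopf solution is reproduced to accuracy $\eps$ in $L^2$ by a Galerkin model that receives only $O(1/\eps)$ point impulses. We deduce that a Gaussian series prior for the initial condition, combined with a sparse prior for the impulses, gives a posterior that contracts about every Leray-Hopf solution. For initial conditions in $H^\alpha$, $0\le\alpha\le2$, the rate in truncated $L^2$-loss is $(\log N/N)^{(\alpha+1)/(2\alpha+5)}$. This is minimax optimal up to the logarithm, and it is the rate of the linear heat equation. The posterior adapts to smoother flows, and a sequential version remains accurate over arbitrarily long times.
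\end{abstract}

\section{Introduction}

The statistical theory of Bayesian inference in non-linear PDE models \cite{S10,N23} has recently reached \textit{data assimilation}, where the state of a dynamical system is inferred from noisy measurements of its trajectory. For the two-dimensional Navier-Stokes equations, in the framework of \cite{CDRS}, Nickl and Titi \cite{NT} proved that a Gaussian process prior on the initial condition leads to a consistent posterior. Konen and Nickl \cite{KN} then obtained a Bernstein-von Mises theorem, and \cite{SS,J} treat misspecified models and dependent noise.

All these results rest on a globally defined, locally Lipschitz map from initial conditions to trajectories. Nickl and Titi single out the restriction to two dimensions as the one serious simplification in their model, and attribute it to the lack of such a map in dimension three. The present article treats three dimensions with no regularity hypothesis on the flow.

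On the three-dimensional torus $\Omega$ we consider
\begin{equation}\label{ns}
\frac{du}{dt}+\nu Au+B(u,u)=f,\qquad 0<t\le T,
\end{equation}
where $A$ is the Stokes operator, $B$ the projected advection term, and the viscosity $\nu>0$ and force $f$ are known. Every initial state of finite energy gives rise to a global \textit{Leray-Hopf solution} \cite{RRS}. Such solutions are not known to be smooth, and for suitable forces they are not unique \cite{ABC}; see also \cite{Sing} for a discussion of recent constructions of forced singularities. As in \cite{NT}, we observe
\begin{equation}\label{model}
Y_i=u(t_i,X_i)+\xi_i,\qquad \xi_i\sim^{iid}N(0,I_{\R^3}),\quad i=1,\dots,N,
\end{equation}
at random points of space-time. We ask whether a Bayesian method can recover an \textit{arbitrary} Leray-Hopf solution $u$ from these data, and how quickly.

If uniqueness fails, the initial condition no longer parametrises the flow, and further information must enter the model as time passes. The issue is how much. One could ignore the equation and treat $u$ as a function with one derivative in space and, by parabolic scaling, half a derivative in time. Such functions need $\eps^{-5}$ bits at accuracy $\eps$, which corresponds to the rate $N^{-1/7}$.

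Our main analytical result, Theorem \ref{shadow}, shows that $\eps^{-1}\log(1/\eps)$ bits suffice beyond those spent on the initial condition. They are the times, positions and directions of $O(1/\eps)$ small impulses, all of the same size, added to a Galerkin model. An initial condition in $H^2$ already needs $\eps^{-1}$ bits. So for initial conditions in $H^\alpha$, $\alpha\le 2$, singularities and non-uniqueness cost at most a logarithm. This determines the metric entropy of the set of solutions (Theorem \ref{entropy}) and the minimax rate of estimation (Theorems \ref{post} and \ref{lower}), up to logarithms. It also yields a filter that is accurate for all time (Theorem \ref{filter}).

We know of no earlier posterior contraction theorem or minimax rate for three-dimensional Leray-Hopf solutions. The accuracy theorems for Navier-Stokes filters in \cite{SAS,BB} and for nudging in \cite{AOT} are two-dimensional. In three dimensions, nudging is known to synchronise under a condition on the observed flow \cite{BP}, and the modes below a solution-dependent wavenumber are determining \cite{CDK}. The classical bounds on entropy and dimension \cite{Ru,CFT} require control of the velocity gradient beyond the energy inequality.

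The proof uses no stability of the flow. We measure the error $w$ of the model in $H^{-1}$, a norm also used in \cite{KN}. As long as $A^{-1}w$ is uniformly small, the growth of $\|w\|_{H^{-1}}^2$ is bounded by a small multiple of the energy dissipation of the true flow. When $A^{-1}w$ is too large at some point, one impulse there lowers $\|w\|_{H^{-1}}^2$ by a fixed amount. The total dissipation is finite, so few impulses are needed.

Several ingredients come from elsewhere: a) the commutator identity of Constantin, E and Titi \cite{CET}; b) the counting argument of greedy approximation \cite{Jo}; c) the idea of bounding entropy through a state estimator with limited data rate \cite{LM}; and d) information-theoretic arguments for mixtures \cite{WH,YB}.

Subsection \ref{pde} states the analytical results and Subsection \ref{stat} the statistical ones. All proofs are in Section \ref{proofs}.

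\section{Main results}

\subsection{Tracking weak solutions of the $3D$ Navier-Stokes equations}\label{pde}

Let $\Omega=[0,2\pi]^3$ with opposite faces identified. Let $H$ be the space of divergence free, mean zero fields in $L^2(\Omega)^3$, with orthogonal projector $P$. We put $A=-\Delta$, $B(u,v)=P[(u\cdot\nabla)v]$ and $\|u\|_{H^s}=\|A^{s/2}u\|_{L^2}$ for $s\in\R$. Pointwise norms of vectors and matrices are Euclidean.

The space $H$ has a uniformly bounded orthonormal basis $(\phi_j)$ of sine and cosine fields with wave vectors $k_j\in\Z^3\setminus\{0\}$, ordered by increasing $|k_j|$. We write $E_K$ for the span of the $\phi_j$ with $|k_j|\le K$, $P_K$ for the orthogonal projector onto $E_K$, and $m_K\simeq K^3$ for its dimension.

Let $f\in L^1((0,T),H)$. A \textit{weak solution} is a weakly continuous map $u:[0,T]\to H$ that lies in $L^2((0,T),H^1)$ and satisfies (\ref{ns}) when tested against each $\phi_j$. It is a Leray-Hopf solution if in addition, for all $t$,
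$$\|u(t)\|_{L^2}^2+2\nu\int_0^t\|u\|_{H^1}^2\le\|u(0)\|_{L^2}^2+2\int_0^t\langle f,u\rangle_{L^2}.$$
For $\alpha\ge0$, $s\ge1$ and $U>0$, let $\Sol(\alpha,s,U)$ be the set of weak solutions with
$$\|u(0)\|_{H^\alpha}\le U,\qquad\sup_{0\le t\le T}\|u(t)\|_{L^2}\le U,\qquad\int_0^T\|u\|_{H^s}^2\,dt\le U^2.$$
By the energy inequality, \textit{every} Leray-Hopf solution with $u(0)\in H^\alpha$ belongs to $\Sol(\alpha,1,U)$, for a $U$ that depends only on $\|u(0)\|_{H^\alpha}$, $\nu$ and $\int_0^T\|f\|_{L^2}$.

We now describe the model. Fix an even function $\chi\in C^\infty(\R^3)$ with $0\le\chi\le1$, equal to $1$ on the ball of radius $1/4$ and vanishing outside the ball of radius $1/2$. For an integer $K\ge4$, let $G$ be the Fourier multiplier with symbol $\chi(k/K)$. Let $\Gamma_K$ be the regular grid of $(20K)^3$ points in $\Omega$. For $x\in\Omega$ and $e\in\{\pm e_1,\pm e_2,\pm e_3\}$, where the $e_i$ are the coordinate vectors, define the band-limited point mass
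\begin{equation}\label{sigma}
\delta_{x,e}=\sum_{j\le m_K}(e\cdot\phi_j(x))\phi_j,\qquad
\sigma_K\equiv\|\delta_{x,e}\|_{H^{-1}}^2=\frac{2}{3(2\pi)^3}\sum_{0<|k|\le K}|k|^{-2}\simeq K.
\end{equation}

Given an amplitude $a>0$ and a time step $h>0$, an \textit{impulse} is a triple $(t,x,e)$ with $t\in h\Z\cap[0,T)$ and $x\in\Gamma_K$. An initial value $\theta\in E_K$ and a finite list of impulses, with repetitions allowed, determine a right-continuous trajectory $v:[0,T]\to E_K$. It starts from $v(0-)=\theta$, jumps by $(a/\sigma_K)\delta_{x,e}$ at time $t$ for each impulse $(t,x,e)$, and otherwise follows the Galerkin system
\begin{equation}\label{gal}
\frac{dv}{dt}+\nu Av+P_KB(v,v)=Gf.
\end{equation}
This system is globally solvable by its energy identity.

\begin{theorem}\label{shadow}
Let $s\ge1$. There exist $c,C>0$, depending only on $s$ and $\chi$, such that the following holds. Let $u\in L^2((0,T),H^s)$ be a weak solution with $\sup_t\|u(t)\|_{L^2}\le U$. Let $K\ge4$, $\theta\in E_{K/4}$ and
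\begin{equation}\label{ah}
0<a\le\frac{\nu}{36K},\qquad0<h\le\frac{c\,a}{K^4(U^2+\nu^2)}.
\end{equation}
Define
$$\D=\|\theta-u(0)\|_{H^{-1}}^2+\int_0^T\Big(\frac{a^2}{\nu}\|u\|_{H^1}^2+\frac{\nu}{K^{2s}}\|u\|_{H^s}^2\Big)dt.$$
Then there is a list of $n$ impulses whose trajectory $v$, started from $\theta$, satisfies
\begin{equation}\label{shadowbd}
n\le\frac{CK\D}{a^2},\qquad\nu\int_0^T\|u-v\|_{L^2}^2\,dt\le C\D,\qquad\sup_t\|v(t)\|_{L^2}\le U+CK\sqrt\D.
\end{equation}
\end{theorem}

The constants do not depend on $T,\nu$ or $f$. Take $s=1$, $a=\nu/(36K)$ and $\theta=P_{K/4}u(0)$, and write $\mathcal E=U^2+\nu\int_0^T\|u\|_{H^1}^2$. The theorem then gives
\begin{equation}\label{energyform}
n\le\frac{C\mathcal E}{\nu^2}\,K,\qquad\int_0^T\|u-v\|_{L^2}^2\,dt\le\frac{C\mathcal E}{\nu}\,K^{-2}.
\end{equation}

\begin{remark}[Partial regularity and Kolmogorov scaling]
At resolution $1/K$, space-time consists of about $K^5$ parabolic cells, and (\ref{energyform}) intervenes in only $O(K)$ of them. This is the count suggested by the one-dimensional bound of Caffarelli, Kohn and Nirenberg \cite{CKN} on the singular set. We use neither their theorem nor a local energy inequality.

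Suppose next that energy is dissipated at mean rate $\mathfrak e$ per unit volume, and let $\ell=(\nu^3/\mathfrak e)^{1/4}$ be the Kolmogorov length. By (\ref{energyform}), the long-run number of impulses per unit volume and time is at most a constant times $K\mathfrak e/\nu^2=(K\ell)\,\ell^{-3}\,(\nu/\ell^2)$. For $K\simeq1/\ell$ this is a bounded number per Kolmogorov cell and Kolmogorov time. At finer resolutions it grows only linearly in $K$.
\end{remark}

Let $\mathcal H(\eps,S)$ be the logarithm of the least number of balls of radius $\eps$ in $L^2((0,T)\times\Omega)^3$ that cover a set $S$.

\begin{theorem}\label{entropy}
Let $\alpha\ge0$ and $U>0$. The following bounds hold for small $\eps$, with constants depending only on $\alpha,U,\nu,T$.

A) We have $\mathcal H(\eps,\Sol(\alpha,1,U))\lesssim\eps^{-3/(\alpha+1)}+\eps^{-1}\log(1/\eps)$.

B) If $f=0$, the set of Leray-Hopf solutions in $\Sol(\alpha,1,U)$ has entropy $\gtrsim\eps^{-3/(\alpha+1)}$.
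\end{theorem}

For $\alpha<2$ the two bounds agree up to constants, and for $\alpha=2$ up to the logarithm. The order $\eps^{-3/(\alpha+1)}$ is that of the heat equation with initial values in a ball of $H^\alpha$.

\subsection{Data assimilation without well-posedness}\label{stat}

In (\ref{model}), let the $(t_i,X_i)$ be drawn iid from the uniform distribution $\lambda$ on $(0,T]\times\Omega$, independently of the noise. Write $Z^{(N)}$ for the data, $P_u^N$ for their law and $E_u$ for the corresponding expectation. Leray-Hopf solutions need not be bounded, so we use the truncated $L^2$-distance
$$d(u,v)=\Big(\int\min\{1,|u-v|^2\}\,d\lambda\Big)^{1/2}.$$
It is a metric, equivalent to the Hellinger distance between the laws of one observation.

\begin{condition}\label{prior}
Let $h=N^{-2}$. The prior $\Pi=\Pi_N$ is the law of the trajectory $v$ generated as follows.
\begin{enumerate}
\item Draw $(K,a,J,n)$ with probability proportional to $N^{-8(n+m_J)}$. Here $4\le K\le N$, $1\le J\le K/4$ and $0\le n\le K\log N$ are integers, and $a\in[N^{-1},N^{-1/6}]$ is an integer power of $2$.
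\item Let $\theta=\sum_{j\le m_J}\theta_j\phi_j$, where the $\theta_j$ are independent $N(0,1)$ variables rounded to the nearest multiple of $1/N$.
\item Draw $n$ impulses independently and uniformly, and run the model from $\theta$.
\item Condition on the event $\sup_{0\le t\le T}\|v(t)\|_{L^2}^2\le\log N$.
\end{enumerate}
\end{condition}

The prior does not depend on $\alpha,s$ or $U$. Its model error is small: the strengths of all impulses sum to $na/\sigma_K\lesssim N^{-1/6}\log N$. Random grid-scale forcing is familiar in turbulence modelling as `stochastic backscatter' \cite{Le}. The posterior is the usual one,
$$d\Pi(v|Z^{(N)})\propto\exp\Big\{-\frac12\sum_{i=1}^N|Y_i-v(t_i,X_i)|^2\Big\}\,d\Pi(v),$$
and we write $\bar v_N$ for its mean.

\begin{theorem}\label{post}
Let $\Pi$ be as in Condition \ref{prior}. For $\alpha\ge0$, $s\ge1$ and $U>0$ put
$$\kappa=\max\Big\{\frac1s,\frac3{\alpha+1}\Big\},\qquad\eps_N=\Big(\frac{\log N}{N}\Big)^{1/(2+\kappa)}.$$
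There exist $C,N_0$, depending only on $\alpha,s,U,\nu,T$, such that the following holds for all $N\ge N_0$ and $u\in\Sol(\alpha,s,U)$.

A) For all $M\ge1$,
\begin{equation}\label{contr}
E_u\,\Pi\big(v:d(v,u)>M\eps_N\,\big|\,Z^{(N)}\big)\le C/M^2.
\end{equation}

B) Let $\omega_f(r)$ be the supremum of $\int_I\|f\|_{L^2}$ over intervals $I\subset[0,T]$ of length at most $r$, and let $\eta_N=N^{-1/10}\log N+\omega_f(N^{-1/10})$, so that $\eta_N\to0$. Then
\begin{equation}\label{unif}
E_u\sup_{0\le t\le T}\|\bar v_N(t)-u(t)\|_{H^{-4}}\le C\eta_N.
\end{equation}
With $\mu_N=\eta_N^{-1/5}$ we have $E_u\|P_{\mu_N}\bar v_N(t)-u(t)\|_{L^2}\to0$ for every $t\in[0,T]$.

C) Suppose that $f$ and $u$ extend to $[0,T_p]$, $T_p>T$, as a force and a weak solution with $u\in L^\infty((T,T_p),H^1)$. Let $\tilde u_N$ be any Leray-Hopf solution started at time $T$ from $P_{\mu_N}\bar v_N(T)$. Then $\sup_{T\le t\le T_p}\|\tilde u_N(t)-u(t)\|_{L^2}\to0$ in $P_u^N$-probability.
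\end{theorem}

Part A) with $s=1$ applies to all Leray-Hopf solutions. The exponent is $1/5$ for initial conditions of finite energy and $1/3$ for initial conditions in $H^2$, the space used in \cite{NT}. If the flow has the additional regularity $s\ge(\alpha+1)/3$, the exponent is $(\alpha+1)/(2\alpha+5)$ for every $\alpha$. It thus approaches the parametric value $1/2$ for smooth flows.

Part B) recovers the initial condition and every later state, including those at singular times. Part C) gives consistent forecasts for as long as the flow stays regular after $T$, whatever happened before.

\begin{theorem}\label{lower}
Let $f=0$, $\alpha\ge0$ and $U>0$. There exists $c>0$ such that
$$\liminf_{N\to\infty}\,\inf_{\hat u_N}\,\sup_u\,P_u^N\Big(d(\hat u_N,u)\ge cN^{-(\alpha+1)/(2\alpha+5)}\Big)\ge\frac12,$$
where the infimum is over all estimators and the supremum is over the Leray-Hopf solutions in $\Sol(\alpha,1,U)$.
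\end{theorem}

So for $0\le\alpha\le2$ the posterior attains the minimax rate over all Leray-Hopf solutions, up to the logarithm.

Since Theorem \ref{shadow} is uniform in $T$, it also applies to \textit{filtering} over an unlimited horizon. Let $f\in L^1_{loc}([0,\infty),H)$ and let $u$ be a weak solution on $[0,\infty)$ with
\begin{equation}\label{long}
\sup_{t\ge0}\|u(t)\|_{L^2}\le U,\qquad\int_0^T\|u\|_{H^1}^2\,dt\le U^2(1+T)\quad\text{for all }T.
\end{equation}
For a force bounded in $H$, the energy inequality gives these bounds for the solutions obtained from the Leray or Hopf constructions. We now take $N$ measurements per unit time: in (\ref{model}), $i$ runs through $\mathbb N$, $t_i$ is uniform on $((i-1)/N,i/N]$ and $X_i$ is uniform on $\Omega$, all independently.

For the prior take $K=\lceil(N/\log N)^{1/3}\rceil$, $a=\nu/(36K)$, $h=N^{-2}$ and $\theta=0$. Independently at each time in $h\Z\cap[0,\infty)$, apply $j\ge0$ impulses with probability $(1-h)h^j$, choosing their positions and directions independently and uniformly. Let $q_i$ be the posterior predictive density of $Y_i$ given $(t_i,X_i)$ and the earlier observations. Let $\hat u_i\in\R^3$ be a measurable minimiser over $y$ of the Hellinger distance between $N(y,I)$ and $q_i$.

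\begin{theorem}\label{filter}
There exist $C,N_0$, depending only on $U$ and $\nu$, such that for all $u$ satisfying (\ref{long}), all $N\ge N_0$ and all integers $T\ge1$,
$$\frac1{NT}\sum_{i=1}^{NT}E_u\min\big\{1,|\hat u_i-u(t_i,X_i)|^2\big\}\le C\Big(\frac{\log N}{N}\Big)^{2/3}+\frac CT.$$
\end{theorem}

\begin{remark}[What remains open]
The lower bounds come from the initial condition. They do not show that any flow really needs $1/\eps$ impulses. For $\alpha>2$ and no regularity hypothesis, the minimax exponent lies between $1/3$ and $(\alpha+1)/(2\alpha+5)$, and we do not determine it. The rate in (\ref{unif}) is not claimed to be optimal. The impulses are essential to our proofs, and we prove nothing about priors that randomise only the initial condition. Nor do we address the cost of computing the posterior.
\end{remark}

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem \ref{shadow}}

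We need two lemmas. The first bounds the Reynolds stress left over by the filter $G$.

\begin{lemma}\label{stress}
For $u\in H^s$, $s\ge1$, the tensor $R=G(u\otimes u)-Gu\otimes Gu$ satisfies
$$\|R\|_{L^1}\le CK^{-1-s}\|u\|_{H^1}\|u\|_{H^s}.$$
\end{lemma}

\begin{proof}
The operator $G$ is convolution over $\R^3$ with $\rho_K(y)=K^3\rho(Ky)$, where $\rho$ is a Schwartz function of integral one. Put $R(p,q)=G(p\otimes q)-Gp\otimes Gq$ and $p_y=p(\cdot-y)-p$. Expanding the products gives the identity of \cite{CET},
$$R(p,q)=\int_{\R^3}\rho_K(y)\,p_y\otimes q_y\,dy-(Gp-p)\otimes(Gq-q).$$
Since $\|p_y\|_{L^2}\le|y|\|p\|_{H^1}$ and $Gp-p=\int\rho_K(y)p_y\,dy$, we obtain
$$\|R(p,q)\|_{L^1}\le CK^{-2}\|p\|_{H^1}\|q\|_{H^1}.$$
Now let $p=P_{K/8}u$ and $q=u-p$. The operator $G$ fixes both $p$ and $p\otimes p$, so $R(p,p)=0$ and $R=R(q,u)+R(p,q)$. The claim follows from $\|q\|_{H^1}\le(K/8)^{1-s}\|u\|_{H^s}$.
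\end{proof}

The second lemma controls the non-linearity in $H^{-1}$. Its point is that $z$ enters only through the $L^2$-norm of its gradient.

\begin{lemma}\label{tri}
Let $z,w\in E_K$ and $\psi=A^{-1}w$. Then
\begin{align*}
|\langle B(z,w)+B(w,z),\psi\rangle_{L^2}|&\le4\|\psi\|_\infty\|z\|_{H^1}\|w\|_{L^2},\\
|\langle B(w,w),\psi\rangle_{L^2}|&\le\|\nabla\psi\|_\infty\|w\|_{L^2}^2.
\end{align*}
\end{lemma}

\begin{proof}
We sum over repeated indices. The second bound follows from $\langle B(w,w),\psi\rangle_{L^2}=-\int w_jw_i\partial_j\psi_i$.

For the first, the Cauchy-Schwarz inequality gives $|\langle B(w,z),\psi\rangle_{L^2}|\le\|\psi\|_\infty\|z\|_{H^1}\|w\|_{L^2}$. Next, since $w=-\Delta\psi$, two integrations by parts give
$$\langle B(z,w),\psi\rangle_{L^2}=\int z_j\,\Delta\psi_i\,\partial_j\psi_i=-\int\partial_lz_j\,\partial_l\psi_i\,\partial_j\psi_i-\frac12\int z\cdot\nabla|\nabla\psi|^2.$$
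The last integral vanishes because $\nabla\cdot z=0$. The remaining one is at most $\|z\|_{H^1}\|\nabla\psi\|_{L^4}^2$ in modulus. Finally, using $\|\nabla^2\psi\|_{L^2}=\|\Delta\psi\|_{L^2}=\|w\|_{L^2}$,
$$\int|\nabla\psi|^4=-\int\psi_i\,\partial_l\big(|\nabla\psi|^2\partial_l\psi_i\big)\le3\|\psi\|_\infty\|\nabla\psi\|_{L^4}^2\|w\|_{L^2}.$$
This is the Gagliardo-Nirenberg inequality $\|\nabla\psi\|_{L^4}^2\le3\|\psi\|_\infty\|w\|_{L^2}$, and the first bound follows.
\end{proof}

We also use Bernstein's inequality $\|\partial_j\psi\|_\infty\le K\|\psi\|_\infty$ for $\psi\in E_K$, which gives $\|\nabla\psi\|_\infty\le\sqrt3K\|\psi\|_\infty$. Every point of $\Omega$ is within $\sqrt3\pi/(20K)$ of $\Gamma_K$, and $3\pi/20<1/2$. Hence
\begin{equation}\label{grid}
\|\psi\|_\infty\le2\max_{x\in\Gamma_K}|\psi(x)|,\qquad\psi\in E_K.
\end{equation}

\smallskip
\textit{Step 1: the error equation.} Let $z=Gu$, an absolutely continuous path in $E_{K/2}$, and let $R$ be as in Lemma \ref{stress}. Applying $G$ to (\ref{ns}) gives
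$$\frac{dz}{dt}+\nu Az+P_KB(z,z)=Gf-P_K\nabla\cdot R.$$
Put $w=z-v\in E_K$ and $\psi=A^{-1}w$. Between impulses,
\begin{equation}\label{err}
\frac{dw}{dt}+\nu Aw+P_K\big[B(z,w)+B(w,z)-B(w,w)\big]=-P_K\nabla\cdot R.
\end{equation}
Since $G\theta=\theta$, we have $\|w(0-)\|_{H^{-1}}\le\|u(0)-\theta\|_{H^{-1}}$.

\smallskip
\textit{Step 2: the choice of impulses.} At each time $t\in h\Z\cap[0,T)$ we repeat the following for as long as possible. If $e\cdot\psi(x)\ge a$ for some $x\in\Gamma_K$ and some direction $e$, we apply the impulse $(t,x,e)$ and update $w$ and $\psi$.

We have $\langle w,\delta_{x,e}\rangle_{H^{-1}}=\langle\psi,\delta_{x,e}\rangle_{L^2}=e\cdot\psi(x)$. So by (\ref{sigma}), each such impulse satisfies
\begin{equation}\label{drop}
\Big\|w-\frac a{\sigma_K}\delta_{x,e}\Big\|_{H^{-1}}^2=\|w\|_{H^{-1}}^2-\frac{2a}{\sigma_K}\,e\cdot\psi(x)+\frac{a^2}{\sigma_K}\le\|w\|_{H^{-1}}^2-\frac{a^2}{\sigma_K}.
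\end{equation}
The repetition therefore ends after finitely many impulses. At that point all components of $\psi$ are smaller than $a$ in modulus on $\Gamma_K$, and (\ref{grid}) gives $\|\psi\|_\infty\le2\sqrt3a<4a$.

\smallskip
\textit{Step 3: the bound persists between grid times.} As long as $\|\psi\|_\infty\le5a$, we have $\|w\|_{L^2}\le CK^2a\le C\nu K$, and so $\|v\|_{L^2}\le U+C\nu K$. Write (\ref{err}) as
$$\frac{dw}{dt}=-\nu Aw-P_K\nabla\cdot F,\qquad F=G(u\otimes u)-v\otimes v.$$
Summing over the $O(K^3)$ Fourier modes involved gives $\|P_K\nabla\cdot F\|_{H^{-1}}\le CK^{3/2}\|F\|_{L^1}$. Also $\|A^{-1}g\|_\infty\le CK^{1/2}\|g\|_{H^{-1}}$ for $g\in E_K$, by (\ref{sigma}). Therefore
$$\Big\|\frac{d\psi}{dt}\Big\|_\infty\le CK^{1/2}\Big(\nu^2K^2+K^{3/2}(U^2+\nu^2K^2)\Big)\le CK^4(U^2+\nu^2).$$
If $c$ in (\ref{ah}) is small enough, $\|\psi\|_\infty$ cannot climb from $4a$ to $5a$ within time $h$. By Bernstein's inequality and (\ref{ah}), we conclude that throughout $[0,T]$,
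\begin{equation}\label{small}
\|\psi\|_\infty\le5a,\qquad\|\nabla\psi\|_\infty\le9Ka\le\nu/4.
\end{equation}

\smallskip
\textit{Step 4: counting the impulses.} Take the inner product of (\ref{err}) with $\psi$. By Lemma \ref{tri}, (\ref{small}) and $\|z\|_{H^1}\le\|u\|_{H^1}$,
$$\frac12\frac d{dt}\|w\|_{H^{-1}}^2+\nu\|w\|_{L^2}^2\le20a\|u\|_{H^1}\|w\|_{L^2}+\frac\nu4\|w\|_{L^2}^2+9Ka\|R\|_{L^1}.$$
The first term on the right is at most $(\nu/4)\|w\|_{L^2}^2+400a^2\|u\|_{H^1}^2/\nu$. By Lemma \ref{stress}, the last is at most $CaK^{-s}\|u\|_{H^1}\|u\|_{H^s}$. Young's inequality now gives
$$\frac d{dt}\|w\|_{H^{-1}}^2+\nu\|w\|_{L^2}^2\le C\Big(\frac{a^2}\nu\|u\|_{H^1}^2+\frac\nu{K^{2s}}\|u\|_{H^s}^2\Big).$$
Integrate this between grid times and use (\ref{drop}) at each impulse. If $n(t)$ is the number of impulses in $[0,t]$, then
$$\|w(t)\|_{H^{-1}}^2+\frac{a^2}{\sigma_K}\,n(t)+\nu\int_0^t\|w\|_{L^2}^2\le C\D,\qquad0\le t\le T.$$
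The three bounds in (\ref{shadowbd}) follow, in order, from $\sigma_K\simeq K$, from $\|u-z\|_{L^2}\le(K/4)^{-s}\|u\|_{H^s}$, and from $\|v\|_{L^2}\le U+K\|w\|_{H^{-1}}$. \qed

\subsection{Proof of Theorem \ref{entropy}A)}

The ball of radius $U$ in $H^\alpha$ is an ellipsoid in $H^{-1}$ with semi-axes of order $j^{-(\alpha+1)/3}$. By the classical entropy bound for such ellipsoids \cite{ET}, it has an $\eps$-net in $H^{-1}$ of log-cardinality $O(\eps^{-3/(\alpha+1)})$.

Take $s=1$, $a=\eps$, $K=\lfloor\nu/(36\eps)\rfloor$, and $h\simeq\eps^5$ as in (\ref{ah}). Project the net onto $E_{K/4}$. For every $u\in\Sol(\alpha,1,U)$, some element $\theta$ of the projected net satisfies $\|\theta-u(0)\|_{H^{-1}}\le\eps+4U/K$, and then $\D\lesssim\eps^2$.

By Theorem \ref{shadow}, $u$ is within $O(\eps)$ of a trajectory that starts from $\theta$ and has $O(1/\eps)$ impulses. There are $O(K^3/h)=O(\eps^{-8})$ possible impulses, and hence at most $\exp(C\eps^{-1}\log(1/\eps))$ such lists. Rescaling $\eps$ by a constant proves the claim. \qed

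\subsection{Proof of Theorem \ref{post}}

Throughout, $N$ is large. We may assume $s\le\alpha+1$, since lowering $s$ to $\alpha+1$ enlarges the class and leaves $\kappa$ unchanged. Write $\eps=\eps_N$ and note that $N\eps^2=\eps^{-\kappa}\log N$ and $0<\kappa\le3$.

Let $\gamma$ denote a choice of $(K,a,J,n)$, of $\theta$, and of an ordered list of $n$ impulses, such that the trajectory $v_\gamma$ obeys the energy bound in Condition \ref{prior}. There are countably many such $\gamma$. Their prior probabilities are proportional to
$$\pi(\gamma)=N^{-8(n+m_J)}\,I_K^{-n}\prod_{j\le m_J}p(\theta_j),$$
where $p$ is the mass function of the rounded Gaussian and $I_K\le N^6$ is the number of possible impulses. Let $L(\gamma)$ be the likelihood ratio of $v_\gamma$ against $u$. The posterior probabilities are proportional to $\pi(\gamma)L(\gamma)$.

\smallskip
\textit{Step 1: one good trajectory.} Choose a power of two $a\in(\eps/2,\eps]$, and put
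$$K=\big\lfloor\min\{1,\nu/36\}\,\eps^{-1/s}\big\rfloor,\qquad J=\min\big\{\lceil\eps^{-1/(\alpha+1)}\rceil,\lfloor K/4\rfloor\big\}\simeq\eps^{-1/(\alpha+1)}.$$
Then $Ka\le\nu/36$. From $K\le\eps^{-1}$ and $K\le\eps^{-\kappa}\le N\eps^2$ we get $K^3\le N$. As $a\ge N^{-1/2}$, it follows that $a/K^4\ge N^{-11/6}$, so $h=N^{-2}$ satisfies (\ref{ah}).

Let $\theta$ be $P_Ju(0)$ with its coefficients rounded to multiples of $1/N$. Then
$$\|\theta-u(0)\|_{H^{-1}}\lesssim J^{-\alpha-1}+J^{1/2}/N\lesssim\eps,$$
and so $\D\lesssim\eps^2$. Theorem \ref{shadow} provides $n\lesssim K$ impulses whose trajectory $v_*$ satisfies $\|v_*-u\|_{L^2(\lambda)}\lesssim\eps$ and $\sup_t\|v_*(t)\|_{L^2}\lesssim1$. These choices meet all the constraints in Condition \ref{prior}. Call the resulting configuration $\gamma_*$.

We have $n+m_J\lesssim\eps^{-\kappa}$ and $p(\theta_j)\ge cN^{-1}\exp(-\langle u(0),\phi_j\rangle_{L^2}^2)$. Hence
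\begin{equation}\label{mass}
\pi(\gamma_*)\ge\exp(-C\eps^{-\kappa}\log N)=\exp(-CN\eps^2).
\end{equation}
With $r=v_*-u$,
$$\log L(\gamma_*)=\sum_{i=1}^N\xi_i\cdot r(t_i,X_i)-\frac12\sum_{i=1}^N|r(t_i,X_i)|^2,$$
so $E_u|\log L(\gamma_*)|\lesssim\sqrt N\eps+N\eps^2\lesssim N\eps^2$. Markov's inequality gives
\begin{equation}\label{den}
P_u^N\big(L(\gamma_*)<e^{-M^2N\eps^2/20}\big)\le C/M^2.
\end{equation}

\smallskip
\textit{Step 2: distant trajectories.} We use the square root argument of \cite{WH}. We have $\sum_{x\in\Z/N}p(x)^{1/2}\le C\sqrt N\le N$, and there are at most $N^3$ triples $(K,a,J)$. Therefore
$$\sum_\gamma\pi(\gamma)^{1/2}\le\sum_{K,a,J,n}N^{-4(n+m_J)}N^{3n}N^{m_J}=\sum_{K,a,J,n}N^{-n}N^{-3m_J}\le2.$$
Since $1-e^{-x/8}\ge\min\{1,x\}/9$ for $x\ge0$,
$$E_uL(\gamma)^{1/2}=\Big(\int e^{-|v_\gamma-u|^2/8}\,d\lambda\Big)^N\le e^{-Nd(v_\gamma,u)^2/9}.$$
Let $S$ be the sum of $\pi(\gamma)L(\gamma)$ over all $\gamma$ with $d(v_\gamma,u)>M\eps$. The square root is subadditive, so $E_uS^{1/2}\le2e^{-M^2N\eps^2/9}$, and
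\begin{equation}\label{num}
P_u^N\big(S>e^{-M^2N\eps^2/5}\big)\le2e^{-M^2N\eps^2/90}.
\end{equation}

The posterior probability in (\ref{contr}) is at most $S/(\pi(\gamma_*)L(\gamma_*))$. Outside the events in (\ref{den}) and (\ref{num}), this ratio is at most $e^{-M^2N\eps^2/10}$ by (\ref{mass}), once $M$ exceeds a fixed constant. This proves A) for such $M$. Smaller $M$ are covered by enlarging $C$.

\smallskip
\textit{Step 3: states at fixed times.} Let $v$ be in the support of the prior. The set where $|v-u|>1$ has $\lambda$-measure at most $d(v,u)^2$. The Cauchy-Schwarz inequality and the energy bounds therefore give
$$\|v-u\|_{L^1(\lambda)}\le d(v,u)\big(1+\|v-u\|_{L^2(\lambda)}\big)\lesssim\sqrt{\log N}\,d(v,u).$$

Let $g_j(t)=\langle v(t)-u(t),\phi_j\rangle_{L^2}$. The jumps of $g_j$ have total size at most $Cna/\sigma_K\lesssim N^{-1/6}\log N$. Test (\ref{ns}) and (\ref{gal}) against $\phi_j$, noting that the coefficient of $v$ vanishes if $|k_j|>K$. Since $|\langle B(v,v),\phi_j\rangle_{L^2}|\lesssim|k_j|\|v\|_{L^2}^2$, and likewise for $u$, we obtain
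$$|g_j(t)-g_j(t')|\lesssim|k_j|^2|t-t'|\log N+\omega_f(|t-t'|)+N^{-1/6}\log N.$$
Average over $t'$ in a subinterval of $[0,T]$ of length $N^{-1/10}$ that contains $t$. This gives
$$|g_j(t)|\lesssim|k_j|^2\big(N^{1/10}\sqrt{\log N}\,d(v,u)+\eta_N\big).$$
As $\sum_j|k_j|^{-4}<\infty$, the bracket also bounds $\sup_t\|v(t)-u(t)\|_{H^{-4}}$, up to a constant.

Integrating (\ref{contr}) over $M$ shows that $E_uE^\Pi[d(v,u)|Z^{(N)}]\lesssim\eps_N\le(\log N/N)^{1/5}$. Jensen's inequality now yields (\ref{unif}). The last claim in B) follows from
$$\|P_{\mu_N}\bar v_N(t)-u(t)\|_{L^2}\le\mu_N^4\|\bar v_N(t)-u(t)\|_{H^{-4}}+\|u(t)-P_{\mu_N}u(t)\|_{L^2}.$$

For C) we use the classical weak-strong stability estimate \cite{RRS}: if $u\in L^\infty((T,T_p),H^1)$ is a weak solution, then every Leray-Hopf solution $\tilde u$ on $[T,T_p]$ with the same force satisfies
$$\sup_{T\le t\le T_p}\|\tilde u(t)-u(t)\|_{L^2}\le C(u,\nu)\,\|\tilde u(T)-u(T)\|_{L^2}.$$
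It remains to apply B) with $t=T$. \qed

\subsection{Proof of Theorems \ref{lower} and \ref{entropy}B)}

Let $J$ be large, let $\mathcal J=\{j:J\le|k_j|\le2J\}$ and let $m=|\mathcal J|\simeq J^3$. Put $b=c_1J^{-\alpha}$ and $\eps=b/J$, where $c_1$ is a small constant. The implicit constants below do not depend on $c_1$ or $J$. For $\tau\in\{-1,1\}^{\mathcal J}$ define
$$\theta_\tau=\frac b{\sqrt m}\sum_{j\in\mathcal J}\tau_j\phi_j,\qquad z_\tau(t)=e^{-\nu tA}\theta_\tau,$$
and let $u_\tau$ be any Leray-Hopf solution with $u_\tau(0)=\theta_\tau$. Since $\|\theta_\tau\|_{H^\alpha}\le2^\alpha c_1$, we have $u_\tau\in\Sol(\alpha,1,U)$ for small $c_1$.

For uniformly random signs, Khintchine's inequality gives $E|z_\tau(t,x)|^4\lesssim b^4e^{-4\nu J^2t}$. By Markov's inequality, at least half of all $\tau$ satisfy
\begin{equation}\label{l4}
\|\theta_\tau\|_{L^4}\lesssim b,\qquad\int_0^T\|z_\tau\|_{L^4}^4\,dt\lesssim b^4J^{-2}=b^2\eps^2.
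\end{equation}
By Hoeffding's inequality, a Hamming ball of radius $m/8$ contains at most a fraction $e^{-m/4}$ of all sign vectors. We can therefore select a set $\mathcal T$ of at least $e^{m/4}/2$ vectors that satisfy (\ref{l4}) and are pairwise at Hamming distance at least $m/8$. Parseval's identity gives, for distinct $\tau,\tau'\in\mathcal T$,
$$\|z_\tau\|_{L^2(\lambda)}\lesssim\eps,\qquad\|z_\tau-z_{\tau'}\|_{L^2(\lambda)}\gtrsim\eps.$$

Next we compare $u_\tau$ with $z_\tau$. Put $r=u_\tau-z_\tau$. Combine the energy inequality for $u_\tau$, the energy identity for $z_\tau$, and (\ref{ns}) tested against $z_\tau$. This gives
$$\nu\int_0^T\|r\|_{H^1}^2\le\int_0^T\langle(u_\tau\cdot\nabla)r,z_\tau\rangle_{L^2}\le\int_0^T\big(\|z_\tau\|_{L^4}+\|r\|_{L^4}\big)\|z_\tau\|_{L^4}\|r\|_{H^1}.$$
Here $\|r\|_{L^4}\lesssim\|r\|_{H^1}$, and $\|z_\tau(t)\|_{L^4}\le\|\theta_\tau\|_{L^4}\lesssim c_1$. For small $c_1$ the term containing $\|r\|_{L^4}$ is absorbed on the left, and (\ref{l4}) yields $\|r\|_{L^2(\lambda)}\lesssim b\eps$.

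Using $\min\{1,x\}\ge x-x^2$ and (\ref{l4}), we find $d(z_\tau,z_{\tau'})^2\ge c\eps^2-Cb^2\eps^2$. Since $b\le c_1$, for small $c_1$ we conclude that
$$d(u_\tau,u_{\tau'})\gtrsim\eps,\qquad\|u_\tau\|_{L^2(\lambda)}\lesssim\eps.$$
The distance $d$ is dominated by the $L^2(\lambda)$-distance, and $\log|\mathcal T|\gtrsim J^3$ with $\eps=c_1J^{-\alpha-1}$. This proves Theorem \ref{entropy}B).

Finally take $J=\lceil N^{1/(2\alpha+5)}\rceil$. The Kullback-Leibler divergences satisfy
$$KL(P_{u_\tau}^N,P_0^N)=\frac N2\|u_\tau\|_{L^2(\lambda)}^2\lesssim c_1^2J^3,$$
which is at most $\frac14\log|\mathcal T|$ for small $c_1$. By Fano's inequality, any procedure that tries to identify $\tau\in\mathcal T$ has maximal error probability at least $3/4-o(1)$. Applying this to the $u_\tau$ nearest to $\hat u_N$ in the metric $d$ proves Theorem \ref{lower}. \qed

\subsection{Proof of Theorem \ref{filter}}

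Apply Theorem \ref{shadow} on $[0,T]$ with $s=1$ and $\theta=0$. Condition (\ref{ah}) holds for large $N$, independently of $T$, because $a/K^4\gtrsim N^{-5/3}$. By (\ref{long}), $\D\lesssim1+TK^{-2}$. We obtain a trajectory $v_*$ with $n$ impulses such that
$$n\lesssim K^3+KT,\qquad\int_0^T\|u-v_*\|_{L^2}^2\,dt\lesssim1+TK^{-2}.$$
The prior probability $\pi_*$ that exactly these impulses occur in $[0,T)$ is at least $(1-h)^{T/h}(h/(6|\Gamma_K|))^n$. Hence $-\log\pi_*\lesssim(K^3+KT)\log N$.

We now use the chain rule for mixtures, as in \cite{YB}. Let $\varphi$ be the $N(0,I_{\R^3})$ density and let $p_i=\varphi(\cdot-u(t_i,X_i))$. By Bayes' rule,
$$\prod_{i\le NT}q_i(Y_i)=\int\prod_{i\le NT}\varphi(Y_i-v(t_i,X_i))\,d\Pi(v)\ge\pi_*\prod_{i\le NT}\varphi(Y_i-v_*(t_i,X_i)).$$
Taking logarithms and expectations,
\begin{align*}
\sum_{i\le NT}E_u\,KL(p_i,q_i)&\le-\log\pi_*+\frac N{2(2\pi)^3}\int_0^T\|u-v_*\|_{L^2}^2\,dt\\
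&\lesssim N+NT\Big(\frac{\log N}N\Big)^{2/3}.
\end{align*}

The minimiser $\hat u_i$ exists, since the Hellinger affinity between $N(y,I)$ and $q_i$ is positive, continuous in $y$, and vanishes at infinity. By the triangle inequality, the Hellinger distance between $N(\hat u_i,I)$ and $p_i$ is at most twice that between $p_i$ and $q_i$. The square of the latter is at most $KL(p_i,q_i)$. Thus
$$\frac29\min\big\{1,|\hat u_i-u(t_i,X_i)|^2\big\}\le2\big(1-e^{-|\hat u_i-u(t_i,X_i)|^2/8}\big)\le4\,KL(p_i,q_i).$$
Summing over $i$ and dividing by $NT$ completes the proof. \qed

\end{document}
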